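\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}
\def\D{\mathcal D}\def\G{\mathcal G}\def\PP{\mathcal P}\def\X{\mathcal X}
\def\MM{\mathcal M}\def\E{\mathcal E}\def\SSS{\mathcal S}
\def\eps{\varepsilon}\def\half{\tfrac12}
\def\norm#1{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\def\step#1{\par\smallskip\noindent{\sl #1}\par\smallskip\noindent}

\title{Multi-bump solutions for periodic logarithmic Schr\"odinger
equations without a finiteness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
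\maketitle

\begin{abstract}
\noindent
We consider $-\Delta u+V(x)u=Q(x)u\log u^2$ in $\R^N$ with periodic $V$, $Q$.
Tanaka and Zhang found multi-bump solutions assuming that, up to translations,
only finitely many positive solutions have nearly least energy. For $N=1$ we
decide exactly when this is true. It holds for all coefficients outside one
explicit family, and for that family there is no multi-bump solution. In
particular it holds whenever $Q$ is constant and $V$ is not. For every $N$ we
show that one compact component of the set of ground states suffices to glue
finitely or infinitely many bumps, with arbitrary signs and at a distance
independent of their number.
\end{abstract}

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\tag{LS}\label{LS}
 -\Delta u+V(x)u=Q(x)u\log u^2\quad\text{in }\R^N,
\end{equation}
where $N\ge1$ and
\begin{enumerate}
\item[(A1)] $V,Q\in L^\infty(\R^N)$ and $\operatorname{ess\,inf}Q>0$;
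\item[(A2)] $V$ and $Q$ are $\Z^N$-periodic.
\end{enumerate}
Solutions are real valued weak solutions in $H^1_{loc}(\R^N)$.

\begin{remark}\label{rem:scale}
Dividing $u$ by $\lambda>0$ changes $V$ into $V-Q\log\lambda^2$. Our theorems
are invariant under this change, so we assume $V\ge1$ in the proofs.
\end{remark}

Equation \eqref{LS} comes from the nonlinear wave mechanics of
Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Its energy
$$
 J(u)=\frac12\int_{\R^N}|\nabla u|^2+Vu^2-Q(u^2\log u^2-u^2)
$$
is finite only on $\D=\{u\in H^1(\R^N);\ \int u^2|\log u^2|<\infty\}$. For
constant coefficients, d'Avenia, Montefusco and Squassina \cite{dMS} identified
the positive solution as a Gaussian. For periodic coefficients, Squassina and
Szulkin \cite{SS} obtained a ground state and infinitely many further solutions.
We write
$$
 b=\inf_{u\in\D\setminus\{0\}}\max_{t>0}J(tu),\qquad
 \G=\{w\in\D;\ w>0\text{ solves \eqref{LS}},\ J(w)=b\}
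$$
for the least energy and the set of ground states, with the $H^1$-topology.

The work closest to ours is Tanaka--Zhang \cite{TZ}. For $V,Q\in C^1$ they
assumed, as Coti Zelati and Rabinowitz \cite{CZR} did for superlinear equations,
that for some $\alpha>0$
\begin{equation}\tag{$*$}\label{star}
 \{u\in\D;\ u>0\text{ solves \eqref{LS}},\ J(u)\le b+\alpha\}/\Z^N
 \quad\text{is finite}.
\end{equation}
They then found a positive solution near $w+w'(\cdot-P)$ for $w,w'\in\G$ and
large $P\in\Z^N$, and noted that $k$ bumps can be treated similarly. Later
constructions of multi-bump solutions deal with other potentials: deepening
wells in Alves--Ji \cite{AJ}, the semiclassical limit in Luo--Niu \cite{LN}, and
potentials with prescribed behavior at infinity in Wang--Zhang--Zhang \cite{WZZ}
and Liu--Wei--Zou \cite{LWZ}. We know of no result that verifies or weakens
\eqref{star}. Our purpose is to do both.

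We call a nonempty, compact and relatively open subset of $\G$ a {\it block},
and we replace \eqref{star} by
\begin{equation}\tag{C}\label{C}
 \G\text{ contains a block}.
\end{equation}
Since $\G$ is locally compact, this means that one connected component of $\G$
is compact. For $\PP\subset\Z^N$ and $P\in\PP$ we set
$C_P=\{x;\ |x-P|=\dist(x,\PP)\}$. These cells cover $\R^N$.

\begin{thm}\label{thm:1}
Assume (A1), (A2) and let $A_1,\dots,A_m$ be blocks. For every $r>0$ there is
$R_r>0$ with the following property. Let $\PP\subset\Z^N$ be a nonempty set,
finite or infinite, whose points are at mutual distance at least $R_r$. For
$P\in\PP$ choose $\eps_P\in\{1,-1\}$ and $A_P\in\{A_1,\dots,A_m\}$. Then there
are a solution $v$ of \eqref{LS} and $w_P\in A_P$ such that
\begin{equation}\label{eq:main}
 \norm{v-\eps_Pw_P(\cdot-P)}_{H^1(C_P)}\le r\quad\text{for all }P\in\PP.
\end{equation}
If all $\eps_P=1$, then $v>0$. If $\PP$ is finite, then $v\in\D$ and
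$$
 \Big\|v-\sum_{P\in\PP}\eps_Pw_P(\cdot-P)\Big\|_{H^1(\R^N)}\le r\,\#\PP.
$$
\end{thm}

Under \eqref{star} each single ground state is a block, so the main theorem of
\cite{TZ} is the case $\PP=\{0,P\}$, $\eps_0=\eps_P=1$. Condition \eqref{C}
allows continua of ground states and says nothing about levels above $b$.

Our principal result settles both conditions on the line. It covers all the
coefficients admitted in \cite{TZ} for $N=1$.

\begin{thm}\label{thm:2}
Let $N=1$, assume (A1), (A2) and let $Q$ be Lipschitz continuous. Consider the
relation, in the sense of distributions,
\begin{equation}\tag{E}\label{E}
 V=Q^{1/4}\big(Q^{-1/4}\big)''-\half Q\log Q+\mu Q
 \quad\text{for some }\mu\in\R.
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{E} fails, the positive solutions in $\D$ form a discrete subset
of $H^1(\R)$ and \eqref{star} holds. Hence Theorem \ref{thm:1} applies with
arbitrarily prescribed ground states $w_P$ from any finite list.
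\item If \eqref{E} holds, the only nonzero solutions in $\D$ are
$$
 \pm Q(x)^{-1/4}\exp\Big(\frac{\mu+1}2
 -\frac12\Big(\int_0^x\sqrt Q-a\Big)^2\Big),\qquad a\in\R.
$$
Thus \eqref{star} and \eqref{C} fail and $\D$ contains no multi-bump solution.
\end{enumerate}
\end{thm}

For constant $Q$, \eqref{E} says that $V$ is constant. So
$-u''+Vu=u\log u^2$ has multi-bump solutions for {\it every} nonconstant bounded
periodic $V$.

For higher dimensions, let $\SSS$ be the set of pairs $(V,Q)$ which satisfy (A1)
and are $k\Z^N$-periodic for some $k\in\N$, with the $L^\infty$-metric. By
rescaling, Theorem \ref{thm:1} holds for such pairs with $k\Z^N$ in place of
$\Z^N$.

\begin{thm}\label{thm:3}
\begin{enumerate}[(i)]
\item Let $Q>0$ be constant and $V=\sum_{i=1}^NV_i(x_i)$ with bounded
$1$-periodic $V_i$. Then \eqref{C} holds if and only if no $V_i$ is constant,
and in that case $\G/\Z^N$ is finite.
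\item If (A1), (A2) hold and $\G/\Z^N$ is finite, then \eqref{C} holds in a
neighborhood of $(V,Q)$ in $\SSS$.
\item \eqref{C} holds on an open dense subset of $\SSS$.
\end{enumerate}
\end{thm}

\begin{remark}
For $N\ge2$ we do not determine all the pairs for which \eqref{C} fails, and the
approximation in (iii) may enlarge the period.
\end{remark}

Several ideas behind Theorem \ref{thm:1} are known for other equations. A
distance independent of the number of bumps was obtained by S\'er\'e \cite{Se}
for Hamiltonian systems. For hypotheses in the spirit of \eqref{C}, see
Montecchiari--Nolasco--Terracini \cite{MNT} and Montecchiari--Rabinowitz
\cite{MR}. Our proof combines the penalization of del Pino--Felmer \cite{dPF}
with a maximization over the amplitude of each bump, related to the local Nehari
constraints of Cerami--Passaseo--Solimini \cite{CPS}. Theorem \ref{thm:3} uses
the tensorization argument for logarithmic Sobolev inequalities \cite{G}, and
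slowly varying perturbations as in Alessio--Caldiroli--Montecchiari \cite{ACM}.

In \cite{MNT} it is a hypothesis that the stable and unstable manifolds of $0$
do not coincide. Theorem \ref{thm:2} proves this for \eqref{LS} outside
\eqref{E}. We show that a non-isolated solution lies on a curve of solutions,
and we continue the curve to complex values of its parameter. The idea of
excluding such curves by complex continuation goes back to Ushiki \cite{U}, who
treated entire maps. Our equation is singular at $u=0$, and the new point is
that the complex solutions carry a current of constant sign, which keeps them
away from $0$. The family \eqref{E} consists of the equations that a Liouville
transformation makes autonomous; see \cite{BPVT} for the cubic analogue.

Section \ref{s:2} collects basic estimates and Section \ref{s:3} treats the
compactness of $\G$. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved
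in Sections \ref{s:4}, \ref{s:5} and \ref{s:6}. The Appendix constructs the
decaying complex solutions used in Section \ref{s:5}.

\section{Preliminaries}\label{s:2}
\subsection{The functional}
Similarly to \cite{SS,TZ}, we write $s\log s-s=F(s)-H(s)$ for $s\ge0$, where
$$
 F(s)=\int_0^s(\log\tau)^+d\tau,\qquad H(s)=\int_0^s(\log\tau)^-d\tau.
$$
The function $H$ is concave and nondecreasing, $H(0)=0$, and
$sH'(s)\le H(s)\le s+sH'(s)$. We set
$$
 e(u)=|\nabla u|^2+u^2+H(u^2),\qquad M(u)=\int_{\R^N}Qu^2 .
$$
Then $u\in\D$ if and only if $e(u)$ is integrable. By concavity of $H$,
\begin{equation}\label{eq:mult}
 e(g_1u_1+g_2u_2)\le C_K\big(e(u_1)+e(u_2)\big)
 \quad\text{if }|g_i|+|\nabla g_i|\le K.
\end{equation}
Fix $q\in(2,2+4/N)$. Since $|\frac d{ds}F(s^2)|\le C|s|^{q-1}$, the functional
$\int QF(u^2)$ is uniformly continuous on bounded subsets of $L^q$. The
Gagliardo--Nirenberg inequality gives, when $B$ is $\R^N$ or a ball,
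\begin{equation}\label{eq:GN}
 \int_BQF(u^2)\le\half\norm u_{H^1(B)}^2+C,
\end{equation}
where $C$ depends on the radius and on bounds for $\norm u_{L^2(B)}$ and
$\norm Q_\infty$. Hence, when $M(u)$ is bounded,
\begin{equation}\label{eq:coer}
 J(u)\ge C^{-1}\int_{\R^N}e(u)-C.
\end{equation}
For $u\in\D\setminus\{0\}$ and $s>0$ a direct computation shows
\begin{gather}
 J(\sqrt s\,u)=sJ(u)-\half M(u)\,s\log s,\label{eq:scal}\\
 S(u):=\max_{t>0}J(tu)=\half M(u)\exp\Big(\frac{2J(u)}{M(u)}-1\Big).\label{eq:S}
\end{gather}
Since $S$ is homogeneous of degree $0$, \eqref{eq:coer} implies $b=\inf S>0$.
The inequality $S\ge b$ reads
\begin{equation}\label{eq:f}
 J(u)\ge f(M(u)),\qquad f(m)=\frac m2\Big(1+\log\frac{2b}m\Big),\quad f(0)=0.
\end{equation}
A nonzero solution $u\in\D$ satisfies $S(u)=J(u)=\half M(u)$, as one sees by
testing \eqref{LS} with cut-offs of $u$. In particular $M=2b$ on $\G$.
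Conversely, if $S(u)=J(u)=b$, then $u$ minimizes both $S$ and $S-J$.
Differentiating along $C_0^\infty(\R^N)$, we find that $u$ solves \eqref{LS}.

\subsection{Local estimates}
\begin{lem}\label{lem:loc}
\begin{enumerate}[(i)]
\item There is $C_*\ge1$ such that, if $U$ is measurable, $u\in H^1(B_1(x))$ solves
\begin{equation}\label{eq:pen}
 -\Delta u+Vu+Q(\log u^2)^-u=1_U\,Q(\log u^2)^+u
\end{equation}
and $\norm u_{L^2(B_1(x))}\le1$, then $|u(x)|\le C_*\norm u_{L^2(B_1(x))}$.
\item Solutions of \eqref{LS} are of class $C^1$. A nonnegative nonzero solution
is positive.
\end{enumerate}
\end{lem}

\begin{proof}
The usual bootstrap gives $W^{2,s}_{loc}$-regularity for all $s<\infty$, for both
equations. In (i), Kato's inequality gives $-\Delta|u|\le Q(\log u^2)^+|u|$, and
$(\log u^2)^+$ is bounded in $L^{N+1}(B_1(x))$ by a constant depending only on
$N$. So (i) is the local boundedness estimate for subsolutions
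\cite[Theorem 4.1]{HL}. A nonnegative solution satisfies $\Delta u\le\beta(u)$
with the nondecreasing function $\beta(s)=Cs(3+(\log s^2)^-)$. As
$\int_0^1(s\beta(s))^{-1/2}ds=\infty$, V\'azquez's strong maximum principle
\cite{V} gives $u\equiv0$ or $u>0$.
\end{proof}

\section{Compactness of one bump solutions}\label{s:3}
The existence of a ground state is known for $C^1$ coefficients \cite{SS,TZ}. We
need the following form of the concentration-compactness argument.

\begin{pro}\label{pro:cc}
Let $u_n\in\D$ satisfy $M(u_n)\to2b$ and $\limsup J(u_n)\le b$. Then, along a
subsequence, $u_n(\cdot+y_n)\to\pm w$ in $H^1(\R^N)$ for some $y_n\in\Z^N$ and
$w\in\G$. In particular $\G\ne\emptyset$.
\end{pro}

\begin{proof}
By \eqref{eq:coer}, $\int e(u_n)$ is bounded. For $0<\tau<1$,
$$
 \int u_n^2\le\tau^{2-q}\int|u_n|^q+|\log\tau^2|^{-1}\int H(u_n^2),
$$
so $\liminf\norm{u_n}_q>0$. By Lions' lemma \cite[Lemma I.1]{L}, after integer
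translations and along a subsequence, $u_n\rightharpoonup u\ne0$ in $H^1$.

Take $R_n\to\infty$ so slowly that $\norm{u_n-u}_{L^2(B_{R_n+1})}\to0$. Take
cut-off functions with $\alpha_n^2+\beta_n^2=1$, $\alpha_n=1$ on $B_{R_n}$,
$\alpha_n=0$ outside $B_{R_n+1}$, and gradients bounded by $2$. Then
$J(\alpha_nu_n)+J(\beta_nu_n)-J(u_n)$ equals
$$
 \frac12\int\big(|\nabla\alpha_n|^2+|\nabla\beta_n|^2
 -Q\alpha_n^2\log\alpha_n^2-Q\beta_n^2\log\beta_n^2\big)u_n^2,
$$
which tends to $0$. By \eqref{eq:f}, $f(M(u))+f(2b-M(u))\le b=f(2b)$. Since $f$
is strictly concave and $M(u)>0$, this forces $M(u)=2b$. Thus $u_n\to u$ in
$L^2$ and in $L^q$.

The quadratic part of $J$ and $\int QH(u^2)$ are weakly lower semicontinuous,
and $J(u)\ge f(2b)=b$. Hence $J(u)=S(u)=b$ and $u_n\to u$ in $H^1$. Both $u$ and
$|u|$ are then solutions, and Lemma \ref{lem:loc} (ii) gives $u\in\pm\G$. For
the last assertion, take a minimizing sequence for $S$ with $M(u_n)=2b$.
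\end{proof}

\begin{cor}\label{cor:cc}
\begin{enumerate}[(i)]
\item $\G$ is the union of the integer translates of a compact set $K\subset\G$.
It is closed in $L^2$, and the $L^2$- and $H^1$-topologies agree on it.
\item For each block $A$ there is $\delta_0>0$ such that, for $z_n\in\D$, the
conditions
$$
 \dist_{L^2}(z_n,A)\le\delta_0,\quad M(z_n)=2b,\quad\limsup J(z_n)\le b
$$
imply $\dist_{H^1}(z_n,A)\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Let $K$ consist of those $w\in\G$ for which $\norm w_{L^2(n+[0,1]^N)}$,
$n\in\Z^N$, is largest at $n=0$. For a sequence in $K$, and also for an
$L^2$-convergent sequence in $\G$, the translations in Proposition \ref{pro:cc}
must be bounded. This gives (i).

(ii) By (i), the set $(\G\setminus A)\cup(-\G)$ is closed in $L^2$. Take
$\delta_0$ smaller than its distance from $A$ and apply Proposition
\ref{pro:cc}.
\end{proof}

\section{Multi-bump solutions}\label{s:4}
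\subsection{A penalized minimax problem}
Let $\delta_0$ work in Corollary \ref{cor:cc} for all of $A_1,\dots,A_m$. We fix
$\delta\in(0,1/C_*]$ so small that
\begin{equation}\label{eq:delta}
 \begin{gathered}
 w\in\G\ \text{ and }\ \norm{z-w}_2\le2\delta\quad\text{imply}\\
 s:=2b/M(z)\in[\tfrac34,\tfrac32]\ \text{ and }\ \norm{\sqrt s\,z-w}_2\le\delta_0.
 \end{gathered}
\end{equation}
Next we fix $\rho>1$ such that, with
$\lambda(w)=(2b/\int_{B_\rho}Qw^2)^{1/2}$, every $w\in\bigcup_jA_j$ satisfies
\begin{equation}\label{eq:rho}
 \norm w_{L^2(\R^N\setminus B_{\rho-1})}\le\frac\delta4,\qquad
 \norm{(\lambda(w)-1)w}_2\le\frac\delta4,\qquad\lambda(w)^2\le2.
\end{equation}
By Lemma \ref{lem:loc} (i), such $w$ also satisfy
\begin{equation}\label{eq:quarter}
 w\le\tfrac14\quad\text{outside }B_\rho.
\end{equation}

Let $\PP$ be finite, with mutual distances at least $R>8(\rho+3)$. In this
section, constants $C$ are independent of $R$, and $o(1)$ refers to
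$R\to\infty$. Both are uniform in $\PP$, in $P\in\PP$ and in the choice of signs
and blocks. We put $U=\bigcup_PB_\rho(P)$,
$$
 I(u;E)=\frac12\int_E|\nabla u|^2+Vu^2+QH(u^2)-1_UQF(u^2),\qquad I(u)=I(u;\R^N).
$$
Then $I\ge J$. If $E$ is a ball, $I(\cdot\,;E)$ is of class $C^1$ on $H^1(E)$.
So $I'(u)\varphi$ is defined for $u\in\D$ and compactly supported
$\varphi\in H^1$, and the Euler--Lagrange equation of $I$ is \eqref{eq:pen}.

Fix $\chi\in C_0^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$.
For $s\in[\half,2]$ and $t\in[\half,2]^\PP$ we set
\begin{gather*}
 \chi_P(x)=\chi\big(\tfrac{x-P}R\big),\qquad\kappa(x)=\chi\big(\tfrac{2x}R\big),\\
 g_{P,s}=\big(1+(s-1)\chi_P\big)^{1/2},\qquad g_t=\prod_Pg_{P,t_P},\qquad
 i_P(s,u)=I(g_{P,s}u;B_{R/2}(P)).
\end{gather*}
We shall minimize
\begin{equation}\label{eq:Ihat}
 \widehat I(u)=\max_tI(g_tu)
 =I\Big(u;\R^N\setminus\bigcup_PB_{R/2}(P)\Big)+\sum_P\max_si_P(s,u)
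\end{equation}
over
$$
 \X=\Big\{u\in\D;\ \int_{B_\rho(P)}Qu^2=2b\ \text{ and }\ d_P(u)\le\delta
 \ \text{ for all }P\in\PP\Big\},
$$
where $d_P(u)=\min_{w\in A_P}\norm{\eps_Pu(\cdot+P)-1_{B_\rho}w}_{L^2(B_{R/2})}$.

\begin{lem}\label{lem:min}
For large $R$ the following hold.
\begin{enumerate}[(i)]
\item For $u\in\X$ the maximum in \eqref{eq:Ihat} is attained at a unique point
$t(u)$.
\item $\widehat I$ has a minimizer $u$ on $\X$. If all $\eps_P=1$, we can take
$u\ge0$.
\item For this $u$ let $g=g_{t(u)}$ and $v=gu$. Suppose that
$u_\tau=u+\tau\varphi_\tau\in\X$ for small $\tau>0$, where the $\varphi_\tau$
are supported in a fixed ball and $\varphi_\tau\to\varphi$ in $H^1$ as
$\tau\to0$. Then $I'(v)(g\varphi)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ball $B_\rho(P)$ contributes to $i_P(s,u)$ an affine function of $s$
minus $bs\log s$. The rest of $B_{R/2}(P)$ contributes affine terms, a concave
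term coming from $H$, and
$$
 \int\frac{(s-1)^2|\nabla\chi_P|^2}{8(1+(s-1)\chi_P)}u^2 .
$$
The second derivative of this integral is at most $C\delta^2R^{-2}$, because
$d_P(u)\le\delta$. So $i_P(\cdot,u)$ is strictly concave for large $R$.

(ii) By \eqref{eq:rho}, $\X$ contains
$\sum_P\eps_P\lambda(w_P)(\kappa w_P)(\cdot-P)$ for any $w_P\in A_P$, and
$d_P\le\delta/2$ for this function. By \eqref{eq:GN} on the balls $B_\rho(P)$,
we have $\widehat I(u)\ge I(u)\ge C^{-1}\int e(u)-C\,\#\PP$ on $\X$. By
Rellich's theorem and Fatou's lemma, the constraints pass to weak $H^1$-limits
and each $I(g_t\,\cdot)$ is weakly lower semicontinuous. Hence a minimizer
exists. If all $\eps_P=1$, then $d_P(|u|)\le d_P(u)$ and
$\widehat I(|u|)=\widehat I(u)$.

(iii) We have $I(g_tu_\tau)\to I(g_tu)$ uniformly in $t$, so $t(u_\tau)\to t(u)$
by (i). Moreover
$$
 0\le\widehat I(u_\tau)-\widehat I(u)\le I(g_{t(u_\tau)}u_\tau)-I(g_{t(u_\tau)}u).
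$$
We divide by $\tau$ and let $\tau\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Let $u$, $t=t(u)$, $g$ and $v$ be as in Lemma \ref{lem:min}.

\step{Step 1: Decay away from $\PP$.}
Let $\zeta\ge0$ be a compactly supported Lipschitz function vanishing on $U$.
Then $(1-\tau\zeta)u\in\X$ for small $\tau>0$, and Lemma \ref{lem:min} (iii)
gives
$$
 \int\nabla v\cdot\nabla(\zeta v)+\zeta\big(V+QH'(v^2)\big)v^2\le0.
$$
By dominated convergence, compact support can be replaced by boundedness. We
take $\zeta=\eta^2\omega$ with $\eta=\min\{1,\dist(\cdot,U)\}$ and
$\omega=e^{-|x-x_0|}$. Since
$$
 |v\nabla v\cdot\nabla\zeta|\le
 \eta^2\omega\big(\tfrac34|\nabla v|^2+\half v^2\big)+4\omega|\nabla\eta|^2v^2
$$
and $\int_{B_{\rho+1}(P)\setminus B_\rho(P)}v^2\le2\delta^2$, we obtain
$$
 \int\eta^2\omega\,e(v)\le C\sum_{P\in\PP}e^{-|x_0-P|}\le Ce^{-\dist(x_0,\PP)/2}.
$$
In particular
\begin{equation}\label{eq:decay}
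 \int_{B_1(x_0)}e(v)\le Ce^{-\dist(x_0,\PP)/2}
 \quad\text{if }\dist(x_0,\PP)\ge\rho+2.
\end{equation}
We integrate this over $x_0$ in the $1$-neighborhood of
$C_P\setminus B_{R/8}(P)$, where $\dist(x_0,\PP)\ge|x_0-P|-2$. Together with
\eqref{eq:mult} this gives
\begin{equation}\label{eq:tail}
 \int_{C_P\setminus B_{R/8}(P)}e(u)+e(v)=o(1).
\end{equation}
Note that $B_{R/2}(P)\subset C_P$.

\step{Step 2: For large $R$ and each $P$ we have $d_P(u)<\delta$,
$t_P\in(\half,2)$ and, for some $w_P\in A_P$,}
\begin{equation}\label{eq:close}
 \norm{v-\eps_Pw_P(\cdot-P)}_{H^1(C_P)}=o(1).
\end{equation}
We may assume $P=0$ and $\eps_P=1$. Let $w^*$ be an element of $A_P$, fixed once
and for all for each block, and let $u^*=(1-\kappa)u+\lambda(w^*)\kappa w^*$. By
\eqref{eq:rho} and \eqref{eq:tail}, $d_P(u^*)\le\delta/2+o(1)$, so $u^*\in\X$.
As $u^*=u$ outside $B_{R/4}$, minimality and \eqref{eq:Ihat} give
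\begin{equation}\label{eq:up}
 \max_si_P(s,u)\le\max_si_P(s,u^*)
 =\max_sJ(\sqrt s\,\lambda(w^*)w^*)+o(1)\le b+o(1).
\end{equation}
For the equality we used \eqref{eq:mult} and \eqref{eq:tail} outside $B_{R/8}$.
We also used \eqref{eq:quarter}, which shows that the penalization does not
affect $\sqrt s\,\lambda(w^*)w^*$. Similarly, uniformly in $s$,
\begin{equation}\label{eq:low}
 i_P(s,u)=I(\sqrt s\,\kappa u)+o(1)\ge J(\sqrt s\,\kappa u)+o(1).
\end{equation}

Put $s_*=2b/M(\kappa u)$ and $z=\sqrt{s_*}\,\kappa u$. Since
$\dist_{L^2}(\kappa u,A_P)\le2\delta$, \eqref{eq:delta} yields
$s_*\in[\frac34,\frac32]$ and $\dist_{L^2}(z,A_P)\le\delta_0$. Also $M(z)=2b$,
and $J(z)=b+o(1)$ by \eqref{eq:f}, \eqref{eq:up} and \eqref{eq:low}. By
Corollary \ref{cor:cc} (ii),
$$
 \norm{z-w_P}_{H^1}=o(1)\quad\text{for some }w_P\in A_P.
$$
From $\int_{B_\rho}Qz^2=2bs_*$ we get $s_*^{-1/2}=\lambda(w_P)+o(1)$. Hence
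$d_P(u)\le\delta/2+o(1)$ by \eqref{eq:rho} and \eqref{eq:tail}.

By \eqref{eq:quarter}, $F(sw_P^2/s_*)=0$ outside $B_\rho$. So the two sides of
the inequality in \eqref{eq:low} differ by $o(1)$, and \eqref{eq:scal} gives
$$
 i_P(s,u)=b\,\frac s{s_*}\Big(1-\log\frac s{s_*}\Big)+o(1)
$$
uniformly in $s$. Therefore $t_P=s_*+o(1)$. Finally $v=\sqrt{t_P/s_*}\,z$ on
$B_{R/8}$, and \eqref{eq:close} follows from \eqref{eq:tail} and the compactness
of $A_P$.

\step{Step 3: $v$ solves \eqref{LS}.}
Let $u_P=\chi_Pg^{-2}u$. As $t_P$ is an interior maximum point,
$I'(v)(gu_P)=0$. The function $u_P$ equals $u/t_P$ on $B_\rho(P)$ and vanishes
on the rest of $U$. Given $\varphi\in C_0^\infty(\R^N)$, the implicit function
theorem therefore provides $C^1$ functions $c_P(\tau)$ with $c_P(0)=0$ such that
$$
 u+\tau\varphi/g+\sum_Pc_P(\tau)u_P
$$
satisfies the equality constraints of $\X$. By Step 2 it lies in $\X$ for small
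$\tau$. Lemma \ref{lem:min} (iii) gives $I'(v)\varphi\ge0$. As $\varphi$ is
arbitrary, $v$ solves \eqref{eq:pen}.

Let $x\notin U$. If $\dist(x,\PP)\le R/4$, then
$\norm v_{L^2(B_1(x))}\le\delta/4+o(1)$ by \eqref{eq:close} and \eqref{eq:rho}.
Otherwise this norm is $o(1)$ by \eqref{eq:decay}. Lemma \ref{lem:loc} (i) gives
$|v(x)|\le C_*\delta\le1$. So $v$ solves \eqref{LS}.

\step{Step 4: Conclusion.}
We choose $R_r$ so large that, for $R=R_r$, the preceding steps apply and both
the left side of \eqref{eq:close} and $\norm{w_P}_{H^1(\R^N\setminus B_{R/2})}$
are at most $r/2$. For finite $\PP$, the two estimates of the theorem follow by
the triangle inequality, and positivity follows from Lemma \ref{lem:loc} (ii).

If $\PP$ is infinite, we exhaust it by finite sets. Their cells contain the
corresponding cells of $\PP$. By \eqref{eq:decay} and \eqref{eq:close} the
solutions obtained are bounded in $H^1_{loc}$. Along a diagonal subsequence they
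converge weakly to a solution, and each $w_P$ converges in $A_P$. The estimate
\eqref{eq:main} passes to the limit. We may assume $r$ so small that it excludes
$v=0$, and then positivity follows as before.\qed

\section{Positive solutions on the line}\label{s:5}
In this section $N=1$ and $Q$ is Lipschitz continuous. The function $s\log s^2$
is locally log-Lipschitz and grows like $|s|\log|s|$. By Osgood's criterion, the
real Cauchy problem for \eqref{LS} has unique global solutions, which depend
continuously on the data. We also use the following comparison principle.
\begin{enumerate}
\item[(CP)] Suppose that two solutions are bounded in modulus by $1/e$ on an
interval, bounded or not, and that their difference tends to $0$ at both ends.
Then they coincide.
\end{enumerate}
Indeed $Vs-Qs\log s^2$ increases for $|s|\le1/e$, so the difference is convex
where it is positive and concave where it is negative.

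\subsection{Complex solutions}
We use the variable $y=\int_0^x\sqrt Q$ and denote $d/dy$ by a dot. The
coefficients have period $T=\int_0^1\sqrt Q$ in $y$. Let $\ell=\frac14\log Q$.
The substitution
\begin{equation}\label{eq:subst}
 u=Q^{-1/4}e^{c_0-\phi}
\end{equation}
turns \eqref{LS}, for $u>0$, into
$$
 \ddot\phi=\dot\phi^2-2\phi+2c_0-W,\qquad W=\ddot\ell+\dot\ell^2+2\ell+V/Q.
$$
We choose $c_0\in\R$ so that the periodic distribution $2c_0-1-W$ has mean zero.
It then equals $\dot\sigma$ for a real, bounded, $T$-periodic function $\sigma$
of mean zero. Since $Q^{1/4}(Q^{-1/4})''=-Q(\ddot\ell+\dot\ell^2)$, the relation
\eqref{E} says $W=\mu$. Thus
\begin{equation}\label{eq:Esigma}
 \text{\eqref{E} holds if and only if }\sigma=0.
\end{equation}
The equation $\ddot\phi=\dot\phi^2-2\phi+1+\dot\sigma$ is the Carath\'eodory
system
\begin{equation}\label{eq:sys}
 \dot\phi=p+\sigma,\qquad\dot p=(p+\sigma)^2-2\phi+1 .
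\end{equation}
We consider its complex valued solutions, with $y$ real. They depend
holomorphically on their initial data. The corresponding function
\eqref{eq:subst} satisfies
\begin{equation}\label{eq:cplx}
 u''=\big(V-Q\log|u|^2+2iQ\im\phi\big)u.
\end{equation}

\begin{lem}\label{lem:stable}
For $a\in\C$ there is a unique maximal solution $(\phi^+,p^+)(\cdot\,;a)$ of
\eqref{eq:sys} such that $\psi=\phi^+-\half(y-a)^2$ and $\dot\psi$ are defined
and bounded near $+\infty$. For each $K>0$ there are $Y$ and $C$ such that, for
$|a|<K$ and $y\ge Y$, this solution is defined, is holomorphic in $a$, and
satisfies $|\psi|+|\dot\psi|\le C$.
\end{lem}

The proof is in the Appendix. Reflecting $y$, we get solutions
$\phi^-(y;c)=\half(y-c)^2+O(1)$, $c\in\C$, with the same properties at
$-\infty$. Each of these solutions determines its parameter. By uniqueness,
\begin{equation}\label{eq:sym}
 \phi^\pm(y+T;a+T)=\phi^\pm(y;a),\qquad
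 \phi^\pm(y;\bar a)=\overline{\phi^\pm(y;a)}.
\end{equation}
Cauchy's estimates give, as $y\to\pm\infty$ and locally uniformly in $(a,a')$,
\begin{equation}\label{eq:dd}
 \frac{\phi^\pm(y;a)-\phi^\pm(y;a')}{a-a'}=-y+O(1),\qquad
 \frac{p^\pm(y;a)-p^\pm(y;a')}{a-a'}=O(1).
\end{equation}
Here and below a difference quotient means the derivative when $a=a'$. For real
$a$, we denote by $u_a^\pm$ the global real solution of \eqref{LS} given near
$\pm\infty$ by $\phi^\pm(\cdot\,;a)$.

\begin{lem}\label{lem:param}
A solution $u$ which is positive near $+\infty$ and tends to $0$ there equals
$u_a^+$ for some $a\in\R$. If $u^+_{a_n}\to u^+_a$ uniformly and all these
functions are positive, then $a_n\to a$. The same holds at $-\infty$.
\end{lem}

\begin{proof}
We regard solutions as functions of $y$. By Lemma \ref{lem:stable} and
\eqref{eq:sym} there is $L$ such that, for real $a$ and $y-a\ge L$, we have
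$|\phi^+(y;a)-\half(y-a)^2|\le C$ and $0<u_a^+(y)\le1/e$. Fix $y_0$. The map
$a\mapsto u_a^+(y_0)$ on $(-\infty,y_0-L]$ is continuous, is injective by (CP),
and tends to $0$ at $-\infty$. So it is a homeomorphism onto an interval
containing $(0,\delta_1]$, where $\delta_1\in(0,1/e]$ does not depend on $y_0$.
Choose $y_0$ with $0<u<\delta_1/2$ on $[y_0,\infty)$. By (CP), $u=u_a^+$, where
$a$ is the preimage of $u(y_0)$. The same $y_0$ serves for positive decaying
solutions uniformly close to $u$, which proves the second assertion.
\end{proof}

The next lemma uses the current mentioned in the Introduction.

\begin{lem}\label{lem:zero}
For $a\notin\R$, the function $\im\phi^\pm(\cdot\,;a)$ has a zero in its
interval of existence, and its zeros are simple.
\end{lem}

\begin{proof}
It suffices to treat $\phi=\phi^+$ with $\im a<0$. Then $\beta=\im\phi$ tends to
$+\infty$ at $+\infty$. It solves the linear equation
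$\ddot\beta=2(\re\dot\phi)\dot\beta-2\beta$, so its zeros are simple.

We return to the variable $x$ and suppose that $\beta>0$ on the whole interval
of existence $(x_*,\infty)$. By \eqref{eq:cplx}, the current
$j=|u|^2\beta'=-\im(\bar uu')$ satisfies $j'=-2Q\beta|u|^2<0$, and
$j(+\infty)=0$. Hence, for any $x_1>x_*$,
\begin{equation}\label{eq:j}
 |u||u'|\ge j\ge j(x_1)>0,\qquad0<\beta\le\beta(x_1)\qquad\text{on }(x_*,x_1].
\end{equation}

Assume $x_*>-\infty$. By \eqref{eq:cplx}, $|u''|\le C(1+|u|)\log(2+|u|)$ on
$(x_*,x_1]$, so $u$ and $u'$ are bounded there. By \eqref{eq:j}, $|u|$ is
bounded away from $0$. Thus $\phi$ and $p$ are bounded, contrary to maximality.

Assume $x_*=-\infty$. Let $\beta_0=\beta(-\infty)$ and choose $x_1$ with
$\beta(x_1)<\beta_0+\pi/4$. On $(-\infty,x_1]$ the function
$g=\re(e^{i\beta_0}u)=|u|\cos(\beta-\beta_0)$ is positive and
$$
 g''=(V-Q\log|u|^2)g+2Q\beta|u|\sin(\beta-\beta_0)\le(C-Q\log|u|^2)g.
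$$
Fix $\zeta_0\in C_0^\infty(0,1)$ with $\int Q\zeta_0^2=1$. Let $\zeta$ be any
integer translate of $\zeta_0$ supported in $(-\infty,x_1)$. From
$$
 \int\zeta'^2+\frac{g''}g\zeta^2=\int g^2\big((\zeta/g)'\big)^2\ge0
$$
we get $\int Q\zeta^2\log|u|^2\le C$. Jensen's inequality then gives
$\int Q\zeta^2|u|^{-2}\ge e^{-C}$. Summing over the translates, we find
$$
 \beta(x_1)-\beta_0\ge j(x_1)\int_{-\infty}^{x_1}|u|^{-2}=\infty,
$$
which is absurd.
\end{proof}

\subsection{Curves of solutions}
Let $\MM$ be the set of $(a,c)\in\C^2$ such that $\phi^+(\cdot\,;a)$ and
$\phi^-(\cdot\,;c)$ are one and the same solution, defined on all of $\R$.
Either coordinate of a point of $\MM$ determines the other.

We call $a$ {\it regular} if there is a holomorphic function $h$ near $a$ whose
graph lies in $\MM$. These germs define an injective holomorphic function $h$ on
the open set of regular points. By \eqref{eq:sym}, that set is invariant under
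conjugation and under translation by $T$, and
$$
 h(\bar a)=\overline{h(a)},\qquad h(a+T)=h(a)+T.
$$

\begin{lem}\label{lem:reg}
If $(a_n,c_n)\in\MM$ converge to $(a,c)\in\MM$ and $a_n\ne a$, then $a$ is
regular.
\end{lem}

\begin{proof}
The maps $\gamma^\pm=(\phi^\pm,p^\pm)(0;\cdot)$ are defined and holomorphic near
$a$ and $c$, respectively. By \eqref{eq:dd}, $\partial_c(\phi^-,p^-)$ is a
nonzero solution of the linearized system, so $(\gamma^-)'(c)\ne0$. Choose a
coordinate projection $\pi$ with $(\pi\circ\gamma^-)'(c)\ne0$, and put
$h=(\pi\circ\gamma^-)^{-1}\circ\pi\circ\gamma^+$ near $a$. Then $h(a_n)=c_n$ for
large $n$. Thus $\gamma^+-\gamma^-\circ h$ vanishes at these $a_n$, and hence
identically.
\end{proof}

\begin{lem}\label{lem:real}
If one real number is regular, then all real numbers are.
\end{lem}

\begin{proof}
Suppose that a maximal interval of real regular points has a finite endpoint
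$a_*$. On this interval $h$ is real and injective, so it has a limit
$c_*\in[-\infty,\infty]$ at $a_*$. The positive solutions $u_a^+=u^-_{h(a)}$
converge locally uniformly to $u^+_{a_*}$, which is positive by Lemma
\ref{lem:loc} (ii).

If $c_*=\pm\infty$, then $u_c^-\to u^+_{a_*}$ as $c\to c_*$. Since
$u^-_{c+T}(x+1)=u^-_c(x)$, the limit is periodic, contrary to its decay. So
$c_*$ is finite and $u^+_{a_*}=u^-_{c_*}$. Thus $(a_*,c_*)\in\MM$, and $a_*$ is
regular by Lemma \ref{lem:reg}, a contradiction.
\end{proof}

\begin{pro}\label{pro:rigid}
If some real number is regular, then $\sigma=0$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:real}, one component $\Omega$ of the set of regular points
contains $\R$. It is invariant under conjugation and under translation by $T$,
so it contains a horizontal strip around $\R$. For $a\in\Omega$ we write
$(\phi,p)(y;a)$ for the global solution $(\phi^+,p^+)(y;a)$.

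\step{Step 1: Let $a\in\Omega$ and $\im a>0$. Then $\im\phi(\cdot\,;a)$ has
exactly one zero, $\im p(\cdot\,;a)<0$ on $\R$, and $\im h(a)>0$.}
Consider the connected set $Z=\R^2\cup\{(a,\bar a);\ a\in\Omega\}$. For
$(a,a')\in Z$ put
$$
 D(y;a,a')=\frac{\phi(y;a)-\phi(y;a')}{a-a'},\qquad
 \vartheta=\frac{h(a)-h(a')}{a-a'} .
$$
Both are real and depend continuously on $(a,a')$, and so does $\dot D$. Also
$\vartheta\ne0$, because $h$ is injective and holomorphic. By \eqref{eq:sys},
\begin{equation}\label{eq:D}
 \ddot D=\big(\dot\phi(y;a)+\dot\phi(y;a')\big)\dot D-2D.
\end{equation}
By \eqref{eq:dd}, locally uniformly on $Z$,
\begin{equation}\label{eq:Das}
 D=-y+O(1)\ \ (y\to+\infty),\qquad D=-\vartheta y+O(1)\ \ (y\to-\infty).
\end{equation}
So the zeros of $D$ are simple and locally uniformly bounded. Their number is
therefore constant on $Z$.

We compute this number at $(0,nT)$ for large $n\in\N$. There the zeros of $D$
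are the points where $u=u_0^+$ meets $u(\cdot-n)$. Choose $L$ with $u(x)\le1/e$
for $|x|\ge L$. For large $n$ the two functions do not meet on $[-L,L]$ or on
$[n-L,n+L]$, and they are in opposite order on these two intervals. By (CP) they
do not meet on the two outer half-lines, and they meet at most once in between.
So the number is $1$.

Let $y_0$ be the zero of $D$, for any point of $Z$. Then $D<0$ for $y>y_0$ and
$D>0$ for $y<y_0$. In particular $\vartheta>0$. The weight
$\omega=e^{-\phi(y;a)-\phi(y;a')}$ is positive, \eqref{eq:D} reads
$\frac d{dy}(\omega\dot D)=-2\omega D$, and $\omega\dot D\to0$ at $\pm\infty$ by
\eqref{eq:dd}. Thus $\omega\dot D$ decreases from $0$ on $(-\infty,y_0]$ and
increases to $0$ on $[y_0,\infty)$. So $\dot D<0$ on $\R$. For $a'=\bar a$ we
have
$$
 D=\frac{\im\phi}{\im a},\qquad\dot D=\frac{\im p}{\im a},\qquad
 \vartheta=\frac{\im h(a)}{\im a},
$$
and Step 1 follows.

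\step{Step 2: If $a_n\in\Omega$, $a_n\to a_*\notin\Omega$ and $\im a_*>0$, then
$\im h(a_n)\to\infty$.}
The image under $h$ of $\Omega\cap\{|\im a|<\half\im a_*\}$ is open, is
invariant under translation by $T$, and contains $\R$. So it contains a strip
around $\R$. By injectivity and Step 1, $\liminf\im h(a_n)>0$.

Suppose that the claim fails. Along a subsequence we can write
$h(a_n)=c_n+k_nT$ with $k_n\in\Z$ and $c_n\to c_*\notin\R$. By Lemma
\ref{lem:zero}, $\im\phi^+(\cdot\,;a_*)$ has a simple zero $y_+$ and
$\im\phi^-(\cdot\,;c_*)$ has a simple zero $y_-$. Let $y_n$ be the only zero of
$\im\phi(\cdot\,;a_n)$. By \eqref{eq:sym}, $y_n-k_nT$ is the only zero of
$\im\phi^-(\cdot\,;c_n)$. Simple zeros persist under continuous dependence, so
$$
 y_n\to y_+,\qquad y_n-k_nT\to y_-.
$$
Hence $k_n$ is eventually a constant $k$, and $y_+=y_-+kT$.

Now $\phi^+(\cdot\,;a_*)$ and $\phi^-(\cdot\,;c_*+kT)$ are both defined near
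$y_+$, and there both are the limit of $\phi(\cdot\,;a_n)$. So
$(a_*,c_*+kT)\in\MM$. By Lemma \ref{lem:reg}, $a_*$ is regular. As it lies in
the closure of $\Omega$, it lies in $\Omega$, a contradiction.

\step{Step 3: For each $y$, the function $p(y;\cdot)$ is affine.}
On the upper half-plane define $\Theta=e^{ih}$ in $\Omega$ and $\Theta=0$
elsewhere. By Step 2, $\Theta$ is continuous. Rad\'o's theorem
\cite[Chapter 12]{Ru} states that a continuous function on a plane domain which
is holomorphic outside its zero set is holomorphic. So $\Theta$ is holomorphic
and its zeros are isolated. By symmetry, $\C\setminus\Omega$ is discrete.

By Step 1, $p(y;\cdot)$ takes values in a half-plane near each point of
$\C\setminus\Omega$. These singularities are therefore removable. We obtain an
entire function $p(y;a)=\sum p_na^n$ with real coefficients and $\im p\le0$ for
$\im a\ge0$. For $n\ge1$ and $r>0$,
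$$
 p_nr^n=\frac2\pi\int_0^\pi\im p(y;re^{i\theta})\sin n\theta\,d\theta.
$$
Since $|\sin n\theta|\le n\sin\theta$, we get $|p_n|r^n\le n|p_1|r$. Letting
$r\to\infty$, we find $p_n=0$ for $n\ge2$.

\step{Step 4: Conclusion.}
Write $p(y;a)=p_0(y)-k(y)a$. For real $a,a'$ we have $\dot D=-k$, and
\eqref{eq:D} becomes
\begin{equation}\label{eq:last}
 2D(y;a,a')=\dot k-2(p_0+\sigma)k+(a+a')k^2\quad\text{a.e.}
\end{equation}
So $k^2=D(y;1,1)-D(y;0,0)$, and the right side has zero derivative. Thus the
continuous function $k$ is constant, and $k=1$ by \eqref{eq:Das}. Now
\eqref{eq:last} gives $\dot\phi(y;0)=-D(y;0,0)=y+\text{const}$. As
$\phi(y;0)-\half y^2$ is bounded at $+\infty$, it is a constant $\psi_*$. The
equation for $\phi$ reduces to $\dot\sigma=2\psi_*$. Since $\sigma$ is periodic
with mean zero, $\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
(i) Suppose that positive solutions $u_n\ne u$ in $\D$ converge in $H^1(\R)$,
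hence uniformly, to a positive solution $u\in\D$. By Lemma \ref{lem:param} they
correspond to real points $(a_n,c_n)\to(a,c)$ of $\MM$, with $a_n\ne a$. Lemma
\ref{lem:reg}, Proposition \ref{pro:rigid} and \eqref{eq:Esigma} give \eqref{E}.
This proves discreteness.

If \eqref{star} failed for every $\alpha>0$, there would be positive solutions
$u_n\in\D$, distinct modulo $\Z$, with $J(u_n)=\half M(u_n)\to b$. By Proposition
\ref{pro:cc}, translates of them would accumulate at a ground state, contrary to
discreteness.

(ii) Here $\sigma=0$, $2c_0=\mu+1$ and $\phi^+(y;a)=\half(y-a)^2$. Comparing with
$0$ by (CP), we see that a nonzero solution in $\D$ has no zeros near $+\infty$.
By Lemma \ref{lem:param} it equals $\pm u_a^+$, which is the stated formula.
Finally $M(u_a^+)=e^{\mu+1}\sqrt\pi$ for all $a$. So $\G=\{u_a^+;\ a\in\R\}$ is
connected and not compact.\qed

\section{Condition (C) in higher dimensions}\label{s:6}
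\subsection{Proof of (i) of Theorem \ref{thm:3}}
If some $V_i$ is constant, the translates of any ground state in the direction
$x_i$ form a connected subset of $\G$ which is not relatively compact. So there
is no block.

For the converse, by Theorem \ref{thm:2} it suffices to show that, after
normalization in $L^2$, each ground state is a product of normalized
one-dimensional ground states. By \eqref{eq:S}, normalized ground states are the
positive minimizers of
$$
 \E(u)=\int|\nabla u|^2+Vu^2-Qu^2\log u^2\quad\text{under }\norm u_2=1.
$$
Write $x=(x_1,x')$. Let $\E_1$, $\E'$ be the corresponding functionals in $x_1$
and $x'$, with minima $e_1$, $e'$. Testing with products gives
$\min\E\le e_1+e'$.

Let $u>0$ be a minimizer and $v(x')=\norm{u(\cdot,x')}_{L^2(\R)}$. For a.e.\
$x'$, the inequality $\E_1(u(\cdot,x')/v(x'))\ge e_1$ and the Cauchy--Schwarz
inequality give
\begin{gather*}
 \int_\R\big(|\partial_1u|^2+V_1u^2-Qu^2\log u^2\big)dx_1\ge e_1v^2-Qv^2\log v^2,\\
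 \int_\R|\nabla_{x'}u|^2dx_1\ge|\nabla v|^2 .
\end{gather*}
Hence $\E(u)\ge e_1+\E'(v)\ge e_1+e'$, and equality holds throughout. Equality
in the Cauchy--Schwarz inequality means that $\nabla_{x'}\log u$ does not depend
on $x_1$. So $u=u_1(x_1)v(x')$, where $u_1$ and $v$ minimize $\E_1$ and $\E'$.
We conclude by induction on $N$.\qed

\subsection{Proof of (ii) and (iii) of Theorem \ref{thm:3}}
\begin{lem}\label{lem:usc}
If $(V_n,Q_n)\to(V,Q)$ in $\SSS$ and $w_n$ is a ground state for $(V_n,Q_n)$,
then $\dist_{H^1}(w_n,\G)\to0$.
\end{lem}

\begin{proof}
By Remark \ref{rem:scale} we may assume $V_n,V\ge1$. Let $b_n$ be the least
energy for $(V_n,Q_n)$. Testing with a fixed function gives $\limsup b_n\le b$.
The estimate \eqref{eq:coer} is uniform in $n$, so $\inf b_n>0$ and
$\int e(w_n)$ is bounded. For the functionals of $(V,Q)$ we thus have
$J(w_n)=b_n+o(1)$ and $M(w_n)=2b_n+o(1)$. Hence $b\le S(w_n)=b_n+o(1)$. So
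$b_n\to b$ and Proposition \ref{pro:cc} applies.
\end{proof}

In what follows distances are taken in $L^2$. We say that a pair in $\SSS$ is
{\it split} if its set of ground states is a union of compact sets whose mutual
distances have a positive lower bound. These sets, when nonempty, are blocks. So
a split pair satisfies \eqref{C}.

We use the following criterion. Let $K_m$ be compact sets at distance more than
$3\eta>0$ from each other and from $0$. If all ground states of a pair lie
within $\eta$ of $\bigcup K_m$, then the pair is split. Indeed, the ground
states within $\eta$ of $K_m$ form a closed set which contains no sequence
tending weakly to $0$. Such a set is compact by Corollary \ref{cor:cc} (i).

By this criterion and Lemma \ref{lem:usc}, the split pairs form an open subset
of $\SSS$. A pair with $\G/\Z^N$ finite is split into single points. This proves
(ii).

For (iii) it remains to approximate a given pair by split pairs. After rescaling
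we may assume (A2). Let $K$ be as in Corollary \ref{cor:cc}, fix $w_0\in K$, and
put $\nu=\min_K\norm w_2^2$ and $W_k(x)=\sum_i\sin^2(\pi x_i/k)$. As
$k\to\infty$,
$$
 \int W_k\,w(\cdot-n)^2=W_k(n)\norm w_2^2+o(1)
$$
uniformly in $w\in K$ and $n\in\Z^N$. So we can fix $k\in\N$ such that
\begin{enumerate}[(1)]
\item $\int W_kw_0^2<\nu/8$;
\item $\int W_k\,w(\cdot-n)^2>\nu/4$ whenever $w\in K$ and $W_k(n)\ge\half$;
\item the compact sets $K_m=\{w(\cdot-n);\ w\in K,\ |n-km|_\infty\le k/4\}$,
$m\in\Z^N$, are at mutual distance at least $\sqrt\nu$.
\end{enumerate}
For the pair $(V+\eps W_k,Q)$ with $\eps>0$, the functional \eqref{eq:S} is
$S(u)\exp(\eps\int W_ku^2/M(u))$. Since $w_0$ minimizes $S$, each ground state
$w_\eps$ of this pair satisfies
$$
 \frac1{M(w_\eps)}\int W_kw_\eps^2\le\frac1{2b}\int W_kw_0^2.
$$
By Lemma \ref{lem:usc}, $w_\eps$ is within $o(1)$ of some $w(\cdot-n)$ with
$w\in K$, as $\eps\to0$. By (1) and (2), $W_k(n)<\half$ for small $\eps$, so
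$w(\cdot-n)\in\bigcup K_m$. By (3) and the criterion, $(V+\eps W_k,Q)$ is split
for all small $\eps>0$.\qed

\appendix
\section{Proof of Lemma \ref{lem:stable}}
Let $|a|<K$ and $y\ge Y\ge2K+2$. We write $\xi=y-a$, and $\zeta=z-a$ for the
variable of integration. Constants below are independent of $a$ and $Y$. Since
$|e^{\xi^2-\zeta^2}|\le e^{-y(z-y)}$ for $z\ge y$, we have
\begin{equation}\label{eq:A1}
 \int_y^\infty|e^{\xi^2-\zeta^2}|\,|\zeta|^j\,dz\le Cy^{j-1},\qquad j=1,2.
\end{equation}
Put $\phi=\half\xi^2+\psi$, $q=\dot\psi$ and $m=\xi q-\psi$. The equation for
$\phi$ reads $\dot q=2m+q^2+\dot\sigma$. With $n=m-\xi\sigma$, it is equivalent
to
\begin{equation}\label{eq:A2}
 \dot n=2\xi n+(2\xi^2-1)\sigma+\xi q^2,\qquad
 \frac d{dy}\frac\psi\xi=\frac m{\xi^2},\qquad q=\frac{m+\psi}\xi .
\end{equation}

We first omit the term $\xi q^2$ and set
$$
 n_0=-\int_y^\infty e^{\xi^2-\zeta^2}(2\zeta^2-1)\sigma\,dz,\qquad
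 m_0=n_0+\xi\sigma.
$$
Both are $O(y)$ by \eqref{eq:A1}, and $2\xi m_0=\dot n_0+\sigma$. An integration
by parts shows that the following improper integral converges:
$$
 \psi_0:=-\xi\int_y^\infty\frac{m_0}{\zeta^2}\,dz
 =\frac{n_0}{2\xi^2}
 -\xi\int_y^\infty\Big(\frac{3n_0}{2\zeta^4}+\frac\sigma{2\zeta^3}\Big)dz
 =O(1/y).
$$
Hence $q_0=(m_0+\psi_0)/\xi$ satisfies $|q_0|\le C_0$.

For $q\in L^\infty(Y,\infty)$ let
$\Lambda q=-\int_y^\infty e^{\xi^2-\zeta^2}\zeta q^2\,dz$. By \eqref{eq:A1},
$$
 \norm{\Lambda q-\Lambda\tilde q}_\infty\le
 C(\norm q_\infty+\norm{\tilde q}_\infty)\norm{q-\tilde q}_\infty .
$$
If $\psi$ and $q$ are bounded, then $e^{-\xi^2}n\to0$ and $\psi/\xi\to0$. So the
solutions of \eqref{eq:A2} with bounded $\psi$ and $q$ are exactly those given by
$$
 m=m_0+\Lambda q,\qquad\psi=\psi_0-\xi\int_y^\infty\frac{\Lambda q}{\zeta^2}\,dz,
$$
where $q\in L^\infty(Y,\infty)$ satisfies
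$$
 q=q_0+\frac{\Lambda q}\xi-\int_y^\infty\frac{\Lambda q}{\zeta^2}\,dz .
$$
On the ball $\norm q_\infty\le B$ the right side has Lipschitz constant at most
$CB/Y$. For $B=C_0+1$ and large $Y$ it is a contraction of this ball. This gives
existence and the bounds. Taking $B$ arbitrary and then $Y$ large gives
uniqueness. The iterates starting from $0$ are holomorphic in $a$ and converge
uniformly. Hence $\phi^+=\half\xi^2+\psi$ and $p^+=\xi+(n+\psi)/\xi$ are
holomorphic in $a$.\qed

\end{document}
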